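# Twisting the antipode of a Hopf algebroid: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H$ be a Hopf algebroid with invertible antipode $S$, and let $F$ be a Drinfeld–Xu twist. Škoda proved that if $V=S(F^1)F^2$ is invertible, then $V^{-1}S(-)V$ is an invertible antipode of the twisted bialgebroid. We give a short, elementary proof. It treats the three antipode axioms at once, uses the cocycle identity once, and involves no computation with $F^{-1}$. We also answer a question left open by Škoda: $V$ need not be invertible, and the twisted bialgebroid may have no antipode at all.

## 1. Introduction

**Previous results.** For Hopf algebras, the conjugation formula for the twisted antipode goes back to Drinfeld [D]. Xu [X] extended twisting to bialgebroids over a noncommutative base, without antipodes. Meljanac and Škoda [MŠ] checked the conjugation formula in examples coming from linear Poisson structures. Škoda [Š] then proved it for all Hopf algebroids in the sense of Böhm and Szlachányi [BS], assuming that $V$ is invertible.

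His is the only general proof I know of. It verifies the three antipode axioms separately, through eight Sweedler-notation computations that each use the cocycle identity. Two of these serve to show that intermediate expressions containing $F^{-1}$ are well defined.

**What is new.** The main contribution is a simpler proof of the same theorem under the same hypotheses. The space $H\otimes_RH$ carries three commuting actions of $H$. The antipode axioms say exactly that some bijection of this space rotates the three actions and fixes $1\otimes_R1$. Twisting keeps the space and the actions, and only moves the marked point from $1\otimes_R1$ to $F$. So it suffices to correct the rotation by $V$ so that it fixes $F$.

The complete proof is in Sections 3 and 4. It uses only the definitions recalled in Section 2. Section 5 adds an example showing that the hypothesis on $V$ cannot be removed.

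**Credit for ideas.** The rotation $\tau$ below is the degree-two cyclic operator of Connes and Moscovici [CM]. For $S^2=\mathrm{id}$, Khalkhali and Rangipour [KR] related it to axiom (A2). Viewing an antipode as a cyclic symmetry is the idea behind the $*$-autonomous structures of Day and Street [DS], and our Lemma is an elementary relative of the comparison in [BS, Theorem 4.7]. The map $\delta$ of Section 4, and the idea of applying it to the cocycle identity, occur in [Š]. None of these results is assumed here.

## 2. Definitions and statement

Algebras are unital over a field $k$, maps are $k$-linear, and $\otimes=\otimes_k$. Summation signs are omitted in $\Delta(h)=h_{(1)}\otimes_Rh_{(2)}$ and $F=F^1\otimes_RF^2$.

**Bialgebroids.** Let $(H,\alpha,\beta,\Delta,\epsilon)$ be a left $R$-bialgebroid. Put
$$M=H\otimes_RH,\qquad e=1\otimes_R1,$$
where the tensor product is balanced by $\beta(r)x\otimes_Ry=x\otimes_R\alpha(r)y$. The compatibility axiom for product and coproduct says that $M$ is an $(H,H\otimes H)$-bimodule under
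$$h\cdot(a\otimes_Rb)\cdot(x\otimes y)=h_{(1)}ax\otimes_Rh_{(2)}by .$$
In particular $h\cdot e=\Delta(h)$ and $e\cdot(x\otimes y)=x\otimes_Ry$. Since $\Delta$ is an $R$-bimodule map,
$$\alpha(r)\cdot(a\otimes_Rb)=\alpha(r)a\otimes_Rb,\qquad \beta(r)\cdot(a\otimes_Rb)=a\otimes_R\beta(r)b. \tag{1}$$
The map $\Delta$ is injective because it has a counit.

**Antipodes** [BS, Definition 4.1]. An *invertible antipode* is an algebra anti-automorphism $S$ of $H$ such that, for all $h\in H$,
$$S\circ\beta=\alpha, \tag{A1}$$
$$S(h_{(1)})_{(1)}\,h_{(2)}\otimes_RS(h_{(1)})_{(2)}=1\otimes_RS(h), \tag{A2}$$
$$S^{-1}(h_{(2)})_{(1)}\otimes_RS^{-1}(h_{(2)})_{(2)}\,h_{(1)}=S^{-1}(h)\otimes_R1. \tag{A3}$$

**Twists** [X, Section 4]. An element $F\in M$ is a *counital 2-cocycle* if $\alpha(\epsilon(F^1))F^2=1=\beta(\epsilon(F^2))F^1$ and
$$(F^1\cdot F)\otimes_RF^2=F^1\otimes_R(F^2\cdot F)\qquad\text{in }H\otimes_RH\otimes_RH. \tag{2}$$
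This is the usual identity $(\Delta\otimes_R\mathrm{id})(F)\,(F\otimes1)=(\mathrm{id}\otimes_R\Delta)(F)\,(1\otimes F)$.

Write $h\triangleright r=\epsilon(h\alpha(r))$. Let $R_F$ be $R$ with the product $r\star s=(F^1\triangleright r)(F^2\triangleright s)$, and put
$$\alpha_F(r)=\alpha(F^1\triangleright r)F^2,\qquad \beta_F(r)=\beta(F^2\triangleright r)F^1 .$$
These maps define $M_F=H\otimes_{R_F}H$ and $e_F=1\otimes_{R_F}1$. The cocycle is *invertible* if left multiplication by $F$,
$$\Phi:M_F\to M,\qquad x\otimes_{R_F}y\mapsto F\cdot(x\otimes y),$$
is bijective. In the notation of [Š], $\Phi^{-1}$ is left multiplication by $F^{-1}$.

For such an $F$, Xu's twisted left $R_F$-bialgebroid [X, Theorem 4.14] is $H_F=(H,\alpha_F,\beta_F,\Delta_F,\epsilon)$. It has the same total algebra $H$, and
$$\Delta_F(h)=F^{-1}\Delta(h)F=\Phi^{-1}(h\cdot F). \tag{3}$$

**Theorem** (Škoda). *Let $H$ be a left $R$-bialgebroid with an invertible antipode $S$, and let $F$ be an invertible counital 2-cocycle. If $V=S(F^1)F^2$ is invertible in $H$, then*
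$$S_F(h)=V^{-1}S(h)V$$
*is an invertible antipode of $H_F$, with inverse $S_F^{-1}(h)=S^{-1}(V^{-1})\,S^{-1}(h)\,S^{-1}(V)$.*

The element $V$ is well defined because $S(\beta(r)x)y=S(x)\alpha(r)y$ by (A1).

## 3. Antipodes are rotations

Let $S$ be any algebra anti-automorphism of $H$. An *$S$-rotation* of an $(H,H\otimes H)$-bimodule is a linear bijection $\tau$ of that bimodule such that
$$\tau\big(h\cdot m\cdot(x\otimes y)\big)=S(x)\cdot\tau(m)\cdot\big(y\otimes S(h)\big) \tag{R}$$
for all $m$ in the bimodule and all $h,x,y\in H$.

**Lemma.** *$S$ is an invertible antipode if and only if $M$ has an $S$-rotation $\tau$ fixing $e$. In that case $\tau(x\otimes_Ry)=S(x)\cdot(y\otimes_R1)$.*

*Proof.* Consider the formulas
$$\tau(x\otimes_Ry)=S(x)\cdot(y\otimes_R1),\qquad \sigma(x\otimes_Ry)=S^{-1}(y)\cdot(1\otimes_Rx). \tag{4}$$
When they define maps on $M$, axioms (A2) and (A3) read
$$\tau(\Delta h)=1\otimes_RS(h),\qquad \sigma(\Delta h)=S^{-1}(h)\otimes_R1. \tag{5}$$

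Suppose $S$ is an invertible antipode. The maps (4) are well defined, since (A1) and (1) give
$$\begin{aligned}
S(\beta(r)x)\cdot(y\otimes_R1)&=S(x)\cdot(\alpha(r)y\otimes_R1),\\
S^{-1}(\alpha(r)y)\cdot(1\otimes_Rx)&=S^{-1}(y)\cdot(1\otimes_R\beta(r)x).
\end{aligned}$$
As $S$ and $S^{-1}$ reverse products, (4) and (5) give
$$\tau\big(h\cdot(a\otimes_Rb)\big)=S(a)\cdot\tau(\Delta h)\cdot(b\otimes1)=S(a)\cdot\big(b\otimes_RS(h)\big), \tag{6}$$
$$\sigma\big(h\cdot(a\otimes_Rb)\big)=S^{-1}(b)\cdot\sigma(\Delta h)\cdot(1\otimes a)=S^{-1}(b)\cdot\big(S^{-1}(h)\otimes_Ra\big). \tag{7}$$
Replacing $a,b$ by $ax,by$ in (6) yields (R) for $m=a\otimes_Rb$. Applying (7) and (6) to the right-hand sides of (4) yields $\sigma\tau=\mathrm{id}$ and $\tau\sigma=\mathrm{id}$. Clearly $\tau(e)=e$.

Conversely, let $\tau$ be an $S$-rotation fixing $e$, and put $\sigma=\tau^{-1}$. The following are four instances of (R) with $m=e$:
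$$\begin{aligned}
\tau(x\otimes_Ry)&=S(x)\cdot(y\otimes_R1), &\qquad \tau\big(S^{-1}(y)\cdot(1\otimes_Rx)\big)&=x\otimes_Ry,\\
\tau(\Delta h)&=1\otimes_RS(h), & \tau\big(S^{-1}(h)\otimes_R1\big)&=\Delta h.
\end{aligned}$$
The first row is (4) and the second is (5), so (A2) and (A3) hold. Applying $\tau$ to $\beta(r)\otimes_R1=1\otimes_R\alpha(r)$ gives
$$\Delta(S\beta(r))=\alpha(r)\otimes_R1=\Delta(\alpha(r)).$$
Since $\Delta$ is injective, (A1) holds. ∎

## 4. Proof of the Theorem

The map $S_F$ is $S$ followed by an inner automorphism, so it is an algebra anti-automorphism. Its inverse is $h\mapsto S^{-1}(VhV^{-1})$, which is the stated formula. By the Lemma applied to $H_F$, we need an $S_F$-rotation of $M_F$ fixing $e_F$.

**Step 1: twisting only moves the marked point.** The bijection $\Phi$ is right $H\otimes H$-linear by definition. It is also left $H$-linear, because (3) gives
$$\Phi\big(h\cdot(x\otimes_{R_F}y)\big)=\Phi(\Delta_Fh)\cdot(x\otimes y)=h\cdot F\cdot(x\otimes y).$$
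Thus $\Phi$ is a bimodule isomorphism with $\Phi(e_F)=F$. It therefore suffices to find an $S_F$-rotation of $M$ fixing $F$.

**Step 2: the cocycle identity.** Let $\tau$ be the $S$-rotation of $M$ given by the Lemma. Define
$$\delta:H\otimes_RH\otimes_RH\to M,\qquad \delta(x\otimes_Rm)=S(x)\cdot m\quad(x\in H,\ m\in M).$$
This is well defined by (1), since $S(\beta(r)x)=S(x)\alpha(r)$. By (4), it also satisfies $\delta(m\otimes_Rz)=\tau(m)\cdot(1\otimes z)$. Applying $\delta$ to (2), and then using (R), we get
$$V\cdot F=\tau(F^1\cdot F)\cdot(1\otimes F^2)=\tau(F)\cdot(1\otimes V). \tag{8}$$

**Step 3: the corrected rotation.** Put
$$\tau'(m)=V^{-1}\cdot\tau(m)\cdot(1\otimes V).$$
This is a bijection of $M$ because $V$ is invertible, and it fixes $F$ by (8). It is an $S_F$-rotation, because $V^{-1}S(x)=S_F(x)V^{-1}$ and $S(h)V=VS_F(h)$ give
$$\begin{aligned}
\tau'\big(h\cdot m\cdot(x\otimes y)\big)&=V^{-1}S(x)\cdot\tau(m)\cdot\big(y\otimes S(h)V\big)\\
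&=S_F(x)\cdot\tau'(m)\cdot\big(y\otimes S_F(h)\big).
\end{aligned}$$
This proves the Theorem. ∎

## 5. The hypothesis on $V$ cannot be removed

Škoda [Š, §2.1] leaves open whether $V$ is always invertible. The following example, which is not needed for the proof above, shows that it is not.

**Proposition.** *Over any field $k$, the matrix algebra $H=\mathrm{End}_k(k^3)$ is a Hopf algebroid with invertible antipode over $R=k\times k\times k$. It has an invertible counital 2-cocycle $F$ such that $H_F$ has no invertible antipode. In particular, $V$ is not invertible.*

*Proof.* We use the endomorphism bialgebroid $H=\mathrm{End}_k(R)$ of a finite-dimensional algebra $R$ [L]. Here $\alpha(r)$ and $\beta(r)$ are left and right multiplication by $r$, and $\epsilon(h)=h(1)$, so that $h\triangleright r=h(r)$. Since $H\cong R\otimes R^*$ as an $R$-bimodule, there is an isomorphism
$$H\otimes_RH\cong\mathrm{Hom}_k(R\otimes R,R),\qquad x\otimes_Ry\mapsto\big(a\otimes b\mapsto x(a)y(b)\big), \tag{9}$$
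and likewise for three factors. The coproduct is $\Delta(h)(a\otimes b)=h(ab)$.

*Twists from products.* Let $\star$ be any associative product on the vector space $R$ with the same unit. Let $F\in M$ correspond to $\star$ under (9). Then (2) says $(a\star b)\star c=a\star(b\star c)$, and counitality says $1\star a=a=a\star1$. So $F$ is a counital 2-cocycle.

We have $R_F=(R,\star)$, and $\alpha_F,\beta_F$ are left and right $\star$-multiplication. The map $\Phi$ sends $x\otimes_{R_F}y$ to $a\otimes b\mapsto x(a)\star y(b)$. This is the isomorphism (9) for the algebra $(R,\star)$, so $F$ is invertible. It even has an invertible representative in $H\otimes H=\mathrm{End}_k(R\otimes R)$, since any two linear surjections $R\otimes R\to R$ differ by an automorphism of $R\otimes R$.

*The antipode of $H$.* Take $R=k\times k\times k$. Then $\alpha=\beta$ is the inclusion of the diagonal matrices, and $\Delta(E_{ij})=E_{ij}\otimes_RE_{ij}$ on matrix units. Let $S$ be transposition. Axiom (A1) is clear. For $h=E_{ij}$, axioms (A2) and (A3) read
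$$E_{jj}\otimes_RE_{ji}=1\otimes_RE_{ji},\qquad E_{ji}\otimes_RE_{jj}=E_{ji}\otimes_R1.$$
Both hold because the diagonal matrix $E_{jj}$ moves across $\otimes_R$.

*A twist with no antipode.* Choose a basis $1,u,v$ of $R$, and let $J=ku+kv$. Define $\star$ by requiring that $1$ is the unit and $J\star J=0$. Thus $(R,\star)\cong k[u,v]/(u,v)^2$.

This product is commutative, so $\alpha_F=\beta_F$. By (A1), an invertible antipode of $H_F$ would fix $P=\alpha_F(u)$ and $Q=\alpha_F(v)$. It would therefore map $PH+QH$ bijectively onto $HP+HQ$. But $P$ and $Q$ kill $J$, with $P(1)=u$ and $Q(1)=v$. Hence
$$PH+QH=\mathrm{Hom}_k(R,J),\qquad HP+HQ=\mathrm{Hom}_k(R/J,R).$$
These spaces have dimensions $6$ and $3$, a contradiction. So $H_F$ has no invertible antipode, and by the Theorem $V$ is not invertible. ∎

## References

- [BS] G. Böhm, K. Szlachányi, *Hopf algebroids with bijective antipodes: axioms, integrals and duals*, J. Algebra 274 (2004); arXiv:math/0302325.
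- [CM] A. Connes, H. Moscovici, *Cyclic cohomology and Hopf algebras*, Lett. Math. Phys. 48 (1999); arXiv:math/9904154.
- [D] V. G. Drinfeld, *Quasi-Hopf algebras*, Leningrad Math. J. 1 (1990).
- [DS] B. Day, R. Street, *Quantum categories, star autonomy, and quantum groupoids*, Fields Inst. Commun. 43 (2004).
- [KR] M. Khalkhali, B. Rangipour, *Para-Hopf algebroids and their cyclic cohomology*, Lett. Math. Phys. 70 (2004); arXiv:math/0105105.
- [L] J.-H. Lu, *Hopf algebroids and quantum groupoids*, Internat. J. Math. 7 (1996).
- [MŠ] S. Meljanac, Z. Škoda, *Hopf algebroid twists for deformation quantization of linear Poisson structures*, SIGMA 14 (2018); arXiv:1605.01376.
- [Š] Z. Škoda, *Drinfeld-Xu bialgebroid 2-cocycles twist the antipode*, arXiv preprint, April 2026.
- [X] P. Xu, *Quantum groupoids*, Comm. Math. Phys. 216 (2001); arXiv:math/9905192.
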